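# Stable and unstable exact nonstationary solutions for two-component Bose-Einstein condensates on an infinite lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the stability of the exact time-periodic solutions found by Bradley, Deconinck and Kutz for two-component condensates in elliptic potentials. We prove that their Type II solutions are spectrally stable on the whole line in infinitely many open tongues of parameter space, which issue from an explicit sequence of elliptic moduli. All their nonstationary solutions of Types I and III in a periodic potential are unstable on the line. This includes the family in a sinusoidal lattice that appeared stable in simulations. We also obtain two instability regimes for Type II, and prove nonlinear stability of a Type I family on a ring of two wells.

## I. Introduction

Two hyperfine states of $^{87}$Rb have almost equal scattering lengths and can be held in almost the same optical lattice. The mean-field equations for such a mixture are therefore nearly invariant under unitary mixing of the components. When the invariance is exact, mixing two stationary components with different chemical potentials produces a state whose densities oscillate in time [1].

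Bradley, Deconinck and Kutz (BDK) [2] applied this idea to the elliptic solutions of Ref. [3] and obtained three families of exact nonstationary solutions. Simulations on a finite ring led them to propose that stable families exist, in both sinusoidal and elliptic potentials. As they noted, the analytical criteria of Ref. [3] require a nonsingular interaction matrix and do not apply. Related two-component solutions were studied in Refs. [4,5], where the evidence on stability also comes from simulations.

More is known for a single component. Bronski *et al.* [6] proved linear stability of the nodeless dn wave and found the cn and sn waves unstable at small amplitude. Bronski and Rapti [7] gave a criterion for modulational instability of band-edge states and discussed instabilities caused by eigenvalue collisions. Such instabilities were recently computed for waves with nontrivial phase [8]. Without a potential, the defocusing elliptic waves are stable, by an argument that uses integrability [9]. We know of no earlier proof that any nonstationary BDK solution is stable in a lattice.

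Here we prove that stable families exist on the infinite lattice (Theorem 1). Stability holds at every Bloch wave number, and hence on rings of every size. These families are not located where the simulations suggested: Theorems 2 and 3 establish instability for all the trigonometric solutions and for generic Type II solutions with a weak sn component. Unless we say otherwise, stability means spectral stability.

Section II sets up the linear problem. The stable solutions are constructed in Sec. III and interpreted in Sec. IV. Section V treats instability, Sec. VI treats nonlinear stability on a short ring, and Sec. VII collects the conclusions.

## II. General Development

### *A. The solutions*

In dimensionless form, the order parameter $\psi(x,t)\in\mathbb C^2$ obeys
$$
i\psi_t=-\tfrac12\psi_{xx}+|\psi|^2\psi+V\psi . \tag{1}
$$
Let $k$ be the elliptic modulus, $k'=\sqrt{1-k^2}$, $K=K(k)$ and $K'=K(k')$. The Lamé operator
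$$
H=-\tfrac12\partial_x^2+k^2\operatorname{sn}^2x-\tfrac12k^2
$$
has the eigenfunctions dn, cn and sn, with eigenvalues $0$, $k'^2/2$ and $1/2$. For $A,B>0$, define
$$
u=(u_1,u_2)=\begin{cases}(A\operatorname{cn},\,B\operatorname{dn})&\text{Type I},\quad 0\le k<1,\\ (A\operatorname{sn},\,B\operatorname{dn})&\text{Type II},\quad 0<k<1,\\ (A\operatorname{sn},\,kB\operatorname{cn})&\text{Type III},\quad 0<k<1,\end{cases}
$$
and write $Hu_j=\mu_ju_j$. Up to the choice of the zero of energy, the BDK solutions are
$$
\Psi=U\begin{pmatrix}u_1e^{-i\mu_1t}\\u_2e^{-i\mu_2t}\end{pmatrix},\qquad V=k^2\operatorname{sn}^2x-\tfrac12k^2-|u|^2, \tag{2}
$$
where $U$ is a constant unitary matrix. At $k=0$, Type II is a translate of Type I and Type III is stationary, so no nonstationary case with a periodic potential is omitted.

Norms and integrals are taken over one cell of length $2K$, and inner products are antilinear in the first argument. We put $N_j=\|u_j\|^2$.

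### *B. Linearization*

Replace $u_j$ by $u_j+a_j+ib_j$ in $\Psi$, keeping $V$ fixed. To first order,
$$
a_t=L_-b,\qquad b_t=-L_+a,\qquad L_-=\operatorname{diag}(H-\mu_1,H-\mu_2),\qquad L_+=L_-+2uu^T .
$$
Modes proportional to $e^{\lambda t}$ with $\lambda\ne0$ correspond to eigenvalues $z=-\lambda^2$ of $L_-L_+$.

Let $X_\delta$ be the space of functions with $f(x+2K)=e^{i\delta}f(x)$. Then $u_j\in X_{\delta_j}$ with $\delta_j=0$ or $\pi$. By Floquet theory, the spectrum on the line is the union of the discrete spectra on the Bloch spaces $X_{\delta_1+q}\oplus X_{\delta_2+q}$, $|q|\le\pi$. Thus $\Psi$ is *stable* if, for every $q$, all eigenvalues $z$ lie in $[0,\infty)$. A ring of $2p$ wells admits only $q\in(\pi/p)\mathbb Z$.

When parameters vary, we identify the Bloch spaces by rescaling the cell and removing the Bloch phase. Analytic perturbation theory [10] then applies. We write $n(T)$ for the number of negative eigenvalues of a self-adjoint operator $T$.

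Part (a) of the next lemma is the Grillakis-Jones criterion [11]. Part (b) is a form of the Krein signature argument [12].

**Lemma 1.** *Fix a Bloch space on which $L_-$ is invertible, and let $\mathcal N(z)=L_+-zL_-^{-1}$.*

*(a) If $n(L_-)=r\ge1$ and the $r$th eigenvalue of $L_+$ is positive, then $L_-L_+$ has a negative eigenvalue.*

*(b) If $n(L_-)=1$ and $n(\mathcal N(z_1))>n(\mathcal N(z_2))$ for some $0<z_1<z_2$, then all eigenvalues of $L_-L_+$ lie in $[0,\infty)$.*

*Proof.* (a) For large negative $z$, the form of $\mathcal N(z)$ is negative on the negative subspace of $L_-$. The $r$th eigenvalue of $\mathcal N(z)$ therefore vanishes at some $z<0$.

(b) Some analytic eigenvalue branch of $\mathcal N(z)$ is negative at $z_1$ and nonnegative at $z_2$. At its first zero $z_0$, its slope $-\langle a_0,L_-^{-1}a_0\rangle$ is nonnegative, where $a_0$ is the normalized eigenvector. Hence the forms of $L_-^{-1}$ and $L_+$ are both nonpositive at $a_0$.

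Suppose that $\mathcal N(z)a=0$ with $a\neq0$ and $z\notin[0,\infty)$. Since $z\ne z_0$, the vectors $a$ and $a_0$ are independent, and they are orthogonal for both forms. The relation $\langle a,L_+a\rangle=z\langle a,L_-^{-1}a\rangle$ shows that the two forms cannot both be positive at $a$. So one of them is nonpositive on a two-dimensional space. This is impossible, because both are strictly positive on the hyperplane orthogonal to the negative eigenvector of $L_-$. ∎

### *C. Bloch waves of the Lamé operator*

We recall Hermite's solution [13]. For $0<k<1$, the spectrum of $H$ is $[0,k'^2/2]\cup[1/2,\infty)$. For $E$ in the spectrum, set
$$
s=2E,\qquad R=s-\operatorname{dn}^2x,\qquad w^2=s(s-k'^2)(s-1).
$$
The Bloch waves, one for each sign of $w$, satisfy
$$
\phi'/\phi=(R'/2+iw)/R . \tag{3}
$$
They are meromorphic, with simple poles only at $iK'$ modulo $2K$ and $2iK'$. Each obeys $\phi(x+2iK')=\nu\phi(x)$ for a constant $\nu$.

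The phase advance per cell and its derivative are
$$
\Theta(E)=\int\frac{|w|}{|R|}\,dx,\qquad \Theta'(E)=\frac{2K|s-\bar s|}{|w|}, \tag{4}
$$
where $\bar s$ is the mean of $\operatorname{dn}^2$. The identity $\operatorname{dn}x\,\operatorname{dn}(x+K)=k'$ gives $\bar s\ge k'$.

The function $\Theta$ increases from $0$ to $\pi$ in the lower band and from $\pi$ to $\infty$ in the upper band. The eigenvalues of $H$ on $X_\delta$ are the solutions of $\Theta(E)\equiv\pm\delta \pmod{2\pi}$. We denote the lowest by $E_0(\delta)$ and its normalized eigenfunction by $\phi_0$. The function $E_0$ is even and analytic, with $E_0(0)=0$ and $E_0''(0)>0$.

**Lemma 2.** *Let $\phi_a,\phi_b$ be Bloch waves with residue 1 at $iK'$ whose product has period $2K$. Then*
$$
(1-\nu_a\nu_b)\,k^2\int\operatorname{sn}^2x\,\phi_a\phi_b\,dx=-\frac{2\pi}{3}(w_a+w_b). \tag{5}
$$

*Proof.* Put $y=x-iK'$. Both $R$ and $k^2\operatorname{sn}^2x$ are even in $y$ and equal $y^{-2}+O(1)$. By (3), $\phi=y^{-1}(1+\beta y^2+\frac{iw}{3}y^3+\cdots)$ for some $\beta$. Thus $k^2\operatorname{sn}^2x\,\phi_a\phi_b$ has residue $i(w_a+w_b)/3$. Integrate it around the rectangle with vertices $\pm K$ and $\pm K+2iK'$. The vertical sides cancel, and the horizontal sides give the left side of (5). ∎

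## III. Construction of the Stable Solutions

### *A. Elimination of the second component*

Consider Type II, with $a_1\in X_\delta$ and $a_2\in X_{\delta+\pi}$. For $|\delta|<\pi$, the operator $L_-$ is invertible and $n(L_-)=1$. Define
$$
L_1=H-\tfrac12,\qquad M_0=L_1-zL_1^{-1}\qquad\text{on }X_\delta,
$$
$$
Q=\frac1{\operatorname{dn}}\,(H-zH^{-1})\,\frac1{\operatorname{dn}}\qquad\text{on }X_{\delta+\pi}.
$$
The lower right block of $\mathcal N(z)$ is $\operatorname{dn}\,(Q+2B^2)\operatorname{dn}$. When this block is invertible, its Schur complement is
$$
M(z)=M_0+2A^2\operatorname{sn}\,G\operatorname{sn},\qquad G=Q\,(Q+2B^2)^{-1}. \tag{6}
$$
Then $\mathcal N(z)$ has a kernel exactly when $M(z)$ does. For real $z$, we also have $n(\mathcal N)=n(M)+n(Q+2B^2)$.

At $z=1/4$ and $\delta=0$, the kernel of $Q$ is spanned by $\operatorname{sn}\operatorname{dn}$. Consequently
$$
G\,(\operatorname{sn}\operatorname{dn})=0\qquad\text{at }z=\tfrac14,\ \delta=0. \tag{7}
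$$
This cancellation is the source of the stability proved below.

### *B. The resonant moduli*

At $E=1$, Eq. (4) reads
$$
\Theta(1,k)=2\sqrt{2(1+k^2)}\int_0^{\pi/2}\frac{d\varphi}{(1+k^2\sin^2\varphi)\sqrt{1-k^2\sin^2\varphi}} .
$$
Take the prefactor inside the integral and put $y=\sin^2\varphi$. The logarithmic derivative of the integrand with respect to $k^2$ is
$$
\frac1{2(1+k^2)}+\frac{y}{2(1-k^2y)}-\frac{y}{1+k^2y},
$$
which is positive for $y<1$. At $k^2=1/2$ the denominator of the integrand is at least 1, so $\Theta(1,k)\le\sqrt3\,\pi<2\pi$. Also, $\Theta(1,k)\to\infty$ as $k\to1$. For each integer $m\ge1$, the equation
$$
\Theta(1,k_m)=2\pi m \tag{8}
$$
therefore has a unique root. These roots satisfy $k_m^2>1/2$ and $k_m\to1$.

Fix $m$. Let $\phi$ be the normalized Bloch wave with $E=1$, $w>0$ and $k=k_m$. Let $G_*$ be the value of $G$ at $(z,\delta,k)=(1/4,0,k_m)$. Define
$$
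B_m^2=\frac{2k_m^2-1}{4(1-k_m^2)},\qquad \gamma=\frac{\partial_k\Theta}{\partial_E\Theta}(1,k_m)>0,
$$
$$
g(B)=\langle\operatorname{sn}\phi,\,G_*\operatorname{sn}\phi\rangle,\qquad h(B)=\langle\operatorname{sn}\bar\phi,\,G_*\operatorname{sn}\phi\rangle .
$$
Here and below, $\operatorname{sn}\phi$ denotes the product $\operatorname{sn}(x)\phi(x)$.

**Theorem 1.** *For every $m\geq1$, the following hold.*

*(i) The functions $g$ and $h$ extend analytically to $0\le B<B_m$, and $h(0)\ne0$. In particular, the zeros of $h$ are isolated.*

*(ii) Let $I\subset[0,B_m)$ be a compact interval containing no zero of $h$, and let $0<\eta<1$. There is $A_0>0$ such that the Type II solution is stable on the line whenever*
$$
0<A<A_0,\qquad B\in I,\qquad N_1\le\eta N_2,\qquad \big|\gamma(k-k_m)-g(B)A^2\big|\le\eta\,|h(B)|\,A^2 . \tag{9}
$$

The region (9) is a tongue with nonempty interior in $(A,B,k)$ space. Since $B_m\to\infty$, all but countably many values $B>0$ occur in infinitely many tongues.

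### *C. Proof of Theorem 1*

**Step 1: a bound on $G$.** Let $k=k_m$, $0\le\delta<\pi$ and $k^4/4\le z\le1/4$. On $X_{\delta+\pi}$, the lowest eigenvalue of $H$ lies in $(0,k'^2/2]$, and the others are at least $1/2$. Hence $Q$ has exactly one negative eigenvalue. Take dn times the lowest eigenfunction of $H$ as a trial function. Since $\operatorname{dn}\le1$, the negative eigenvalue is at most
$$
\frac{k'^2}{2}-\frac{k^4}{2k'^2}=-2B_m^2 .
$$

The same estimate applies, with an arbitrarily small loss, when $k$ is near $k_m$ and $k^4/4-\rho\le z\le1/4$ with $\rho$ small. For $0<B\in I$, it follows that $Q+2B^2$ is invertible with one negative eigenvalue, and that $\|G\|$ is uniformly bounded. In this range,
$$
n(\mathcal N(z))=1+n(M(z)). \tag{10}
$$

**Step 2: proof of (i).** By Step 1 and the spectral theorem, $G_*$ extends analytically to $0\le B<B_m$. Its value at $B=0$ is the projection orthogonal to $\operatorname{sn}\operatorname{dn}$. Thus $h(0)=J_1-J_2^2/J_3$, where
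$$
J_1=\int\operatorname{sn}^2\!x\;\phi^2,\qquad J_2=\int\operatorname{sn}^2\!x\,\operatorname{dn}x\;\phi,\qquad J_3=\int\operatorname{sn}^2\!x\,\operatorname{dn}^2\!x .
$$
To decide whether this vanishes, we may rescale $\phi$ to have residue 1. The Bloch wave $i\operatorname{dn}$ has residue 1, $w=0$ and $\nu=-1$. Lemma 2 then gives $J_1\neq0$ and
$$
\frac{J_2^2}{J_1J_3}=\frac{\pi w}{3k^2J_3}\,\frac{1-\nu}{1+\nu},\qquad w=\sqrt{2(1+k^2)},
$$
where $\nu$ is the multiplier of $\phi$.

On the line $x=K+iy$, we have $0\le\operatorname{dn}^2x\le k'^2$, so $0<R\le2$. Integrating (3) along this line gives
$$
0<\nu=\exp\Big(-w\int_0^{2K'}\frac{dy}{R}\Big)\le e^{-wK'}<e^{-\sqrt3\pi/2}<\tfrac17 .
$$
Moreover, $J_3<\int\operatorname{sn}^2\!x\,\operatorname{dn}x=\pi/2$. Therefore $J_2^2/(J_1J_3)>w/(2k^2)>1$, and $h(0)\ne0$.

We turn to (ii). Complex conjugation exchanges $\delta$ and $-\delta$. An unstable eigenvalue at $\delta=0$ or $\pi$ would persist for nearby $\delta$, so we need only consider $0<\delta<\pi$. By (10) and Lemma 1(b), it suffices to find $z_1<z_2$ in the range of Step 1 with $n(M(z_1))>n(M(z_2))$.

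**Step 3: small $\delta$.** Put
$$
\epsilon=A^2+\delta,\qquad z=\tfrac14-\tau,\qquad 0\le\tau\le\zeta\epsilon .
$$
We will first choose $\zeta\in(0,1)$ small, and then take $\epsilon$ small. Constants in the estimates depend only on $m$, $I$ and $\eta$. Note that (9) implies $k-k_m=O(A^2)$ and $A/B=O(1)$.

Let $\kappa\ge0$ be the second eigenvalue of $Q$, and let $P$ be its rank-one spectral projection. At $\tau=\delta=0$, for every $k$, we have $\kappa=0$ and $P$ projects onto $\operatorname{sn}\operatorname{dn}$. Since $\kappa$ is even in $\delta$, perturbation theory gives
$$
\kappa=\frac{2\|\operatorname{sn}\|^2}{\|\operatorname{sn}\operatorname{dn}\|^2}\,\tau+O(\tau^2+\delta^2).
$$
Split $G$ as
$$
G=G^\perp+fP,\qquad G^\perp=G(1-P),\qquad f=\frac{\kappa}{\kappa+2B^2}.
$$
The rest of the spectrum of $Q$ stays away from $-2B^2$. Hence $G^\perp$ is smooth in the parameters uniformly for $B\in I$, and $G^\perp=G_*+O(\epsilon)$.

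We have $0\le f\le\kappa/(2B^2)$, and $\phi_0=\operatorname{dn}/\|\operatorname{dn}\|$ at $\delta=0$. It follows that
$$
A^2f=O(\tau+\delta^2),\qquad \|(1-P)\operatorname{sn}\phi_0\|=O(\tau+\delta), \tag{11}
$$
$$
0\le Y:=2A^2f\,\|P\operatorname{sn}\phi_0\|^2\le2\frac{N_1}{N_2}\,\tau+O(\epsilon^2). \tag{12}
$$

Let $M^\perp$ be the compression of $M$ to the orthogonal complement of $\phi_0$. On this complement, $M_0$ has just two small eigenvalues. They belong to the Bloch waves that continue $\phi$ and $\bar\phi$. The energies of these waves solve $\Theta(E_\pm,k)=2\pi m\pm\delta$, so
$$
E_\pm=1-\gamma(k-k_m)\pm c\delta+O(\epsilon^2),\qquad c=1/\partial_E\Theta(1,k_m)>0 .
$$
The two small eigenvalues are $2(E_\pm-1)+2\tau+O(\epsilon^2)$.

All other eigenvalues of $M_0$ on the complement are bounded away from zero, so eliminating them contributes only $O(A^4)$. This reduces $M^\perp$ to the matrix
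$$
2\begin{pmatrix}d+c\delta&\bar hA^2\\ hA^2&d-c\delta\end{pmatrix}+O(\tau+\epsilon^2),\qquad d=gA^2-\gamma(k-k_m).
$$
Its leading part has the eigenvalues $2\big(d\pm\sqrt{c^2\delta^2+|h|^2A^4}\big)$. By (9), $|d|\le\eta|h|A^2$, so both have modulus at least a constant times $\epsilon$. For small $\zeta$ and $\epsilon$, we conclude that
$$
\|(M^\perp)^{-1}\|=O(1/\epsilon).
$$
In particular, $n(M^\perp)$ is constant for $0\le\tau\le\zeta\epsilon$.

The remaining contribution to $n(M)$ is decided by the sign of the scalar
$$
\sigma(\tau)=\langle\phi_0,M\phi_0\rangle-\langle v,(M^\perp)^{-1}v\rangle ,
$$
where $v$ is the part of $M\phi_0$ orthogonal to $\phi_0$. By (6) and (11), $\|v\|=O(\tau+\epsilon\delta)$, and the contribution of $G^\perp$ to $\langle\phi_0,M\phi_0\rangle$ is $O(A^2(\tau+\delta)^2)$. Therefore
$$
\sigma(\tau)=\frac{E_0(1-E_0)-\tau}{\frac12-E_0}+Y+O\Big(\frac{\tau^2}{\epsilon}+\epsilon\delta^2\Big).
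$$
Now $E_0$ is comparable to $\delta^2$. Using (12) and $N_1\le\eta N_2$, we obtain positive constants $c_1$ and $C$ such that
$$
\sigma(0)\ge(c_1-C\epsilon)\,\delta^2,\qquad \sigma(\zeta\epsilon)\le-2(1-\eta)\zeta\epsilon+C(\zeta^2\epsilon+\epsilon^2).
$$
With $\zeta$ small and then $\epsilon$ small, $\sigma(0)>0>\sigma(\zeta\epsilon)$. Thus
$$
n\big(M(\tfrac14-\zeta\epsilon)\big)=n\big(M(\tfrac14)\big)+1 .
$$
This settles $0<\delta\le\delta_0$ for some fixed $\delta_0>0$ and all small $A$.

**Step 4: the remaining $\delta$.** We first show that, at $k=k_m$, the number $1-E_0(\delta)$ is not an eigenvalue of $H$ on $X_\delta$ for any $0<\delta\le\pi$.

Let $0<s=2E<k'^2$. Since $\bar s\ge k'$ and $k'^2<1/2$, we have
$$
0<2-s-\bar s<1+k^2-s<2-s,\qquad s+\sqrt{s(k'^2-s)}\le\tfrac{1+\sqrt2}{2}\,k'^2<\bar s .
$$
Equation (4) then yields
$$
\frac{\Theta'(1-E)}{2K}=\frac{2-s-\bar s}{\sqrt{(2-s)(1+k^2-s)(1-s)}}<\frac1{\sqrt{1-s}}<\frac{\bar s-s}{\sqrt{s(k'^2-s)(1-s)}}=\frac{\Theta'(E)}{2K}.
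$$
Integration from $0$ to $E_0(\delta)$ gives $0<2\pi m-\Theta(1-E_0)<\delta$. Hence $\Theta(1-E_0)\not\equiv\pm\delta\pmod{2\pi}$, as claimed.

Let $\ell_0=E_0-\frac12$ be the negative eigenvalue of $L_1$, so that $k^4/4\le\ell_0^2<1/4$. By the claim and compactness, $\ell_0^2$ stays a fixed distance from the squares of all other eigenvalues $\ell$ of $L_1$. This holds for $\delta_0\le\delta\le\pi$ and $k$ near $k_m$.

Take $z_1=\ell_0^2-\rho$ and $z_2=\ell_0^2+\rho$, with $\rho$ small and fixed. For $\delta_0\le\delta<\pi$, the eigenvalues $(\ell^2-z_j)/\ell$ of $M_0(z_j)$ are uniformly bounded away from zero. Only the one with $\ell=\ell_0$ changes sign between $z_1$ and $z_2$, and it passes from negative to positive. By Step 1, $\|M-M_0\|=O(A^2)$. Thus $n(M(z_1))=n(M(z_2))+1$ for small $A$. ∎

## IV. Physical Interpretation of the Stable Solutions

If $U$ is a rotation through the angle $\theta$, the density of the first condensate is
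$$
|\Psi_1|^2=A^2\cos^2\theta\,\operatorname{sn}^2x+B^2\sin^2\theta\,\operatorname{dn}^2x+AB\sin2\theta\,\operatorname{sn}x\,\operatorname{dn}x\,\cos(t/2).
$$
The last term moves atoms between the two halves of each well. Theorem 1 allows $B$ to be small together with $A$, at any ratio $N_1/N_2<1$. The oscillating term can therefore be comparable to the mean density. The lattice depth $k^2(1+B^2)-A^2$ is not small.

The sn state lies at the bottom of the upper band. Two atoms in this state can scatter into a pair with energies $E_0$ and $1-E_0$, one in each band. This process usually causes exponential growth, as Theorem 3 will show.

At $k=k_m$, the only resonant state in the lower band is dn itself. Transferring atoms from sn to dn, with the opposite transfer in the other component, is a rotation in spin space. Such a rotation leaves the total density unchanged, so it does not couple to the other modes. This is the meaning of (7). The interaction also opens a gap of width about $2|h|A^2$ near $E=1$, and (9) places the resonance inside that gap.

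## V. Unstable Solutions

### *A. Arbitrary amplitude*

**Theorem 2.** *Every solution of Type I or III is unstable on the line. So is every solution of Type II with $A^2>k^2(1+B^2)$. In each case there is a real growth rate $\lambda>0$ for every sufficiently small $q\ne0$, and hence on every sufficiently long ring.*

*Proof.* For small $q\neq0$, the operator $L_-$ is invertible. It has one negative eigenvalue for Types I and II, and two for Type III. By Lemma 1(a) and continuity, it suffices to show that at $q=0$ the first eigenvalue of $L_+$ (Types I and II) or the second (Type III) is positive. We use
$$
\langle a,L_+a\rangle=\langle a,L_-a\rangle+2\|u_1a_1+u_2a_2\|^2 . \tag{13}
$$

At $q=0$, the last term is positive for every nonzero $a\in\ker L_-$. For $k>0$, this is because $a_j$ is a multiple of $u_j$, and $u_1^2$ and $u_2^2$ are linearly independent. For $k=0$, it follows from the independence of $\cos^2x$, $\sin x\cos x$ and $1$.

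For Type I, $L_-\ge0$ at $q=0$, so $L_+>0$. For Type III, the same argument shows that (13) is positive on the hyperplane $a_1\perp\operatorname{cn}$. The second eigenvalue of $L_+$ is therefore positive.

For Type II, $L_+$ splits into two parity sectors. In the sector with $a_1$ odd and $a_2$ even, we have $a_1\perp\operatorname{cn}$, so $L_+>0$ as before.

In the other sector, $a_1$ is even and $a_2$ is odd. The problem reduces to $[0,K]$ with
$$
a_1'(0)=a_1(K)=a_2(0)=a_2(K)=0 .
$$
Since $u_1u_2>0$ on $(0,K)$, replacing $a$ by $(|a_1|,-|a_2|)$ does not increase (13). The lowest eigenvalue $\Lambda$ thus has an eigenfunction with $a_1\ge0\ge a_2$. Here $a_1\not\equiv0$, since otherwise the first equation would force $a_2\equiv0$.

Differentiating $H\operatorname{sn}=\frac12\operatorname{sn}$ and $H\operatorname{dn}=0$ gives
$$
(H-\tfrac12)(\operatorname{cn}\operatorname{dn})=-2k^2\operatorname{sn}^2\operatorname{cn}\operatorname{dn},\qquad H(\operatorname{sn}\operatorname{cn})=2\operatorname{sn}\operatorname{cn}\operatorname{dn}^2 .
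$$
The vector $p=\big((1+B^2)\operatorname{cn}\operatorname{dn},\,-AB\operatorname{sn}\operatorname{cn}\big)$ belongs to this sector and satisfies
$$
L_+p=\big(2[A^2-k^2(1+B^2)]\operatorname{sn}^2\operatorname{cn}\operatorname{dn},\ 0\big).
$$
Both $\langle a,p\rangle$ and $\Lambda\langle a,p\rangle=\langle a,L_+p\rangle$ are then positive. Hence $\Lambda>0$. ∎

Theorem 2 covers both trigonometric families simulated in Ref. [2]. On the line, it confirms the expectation that the family with increasing offset is always unstable. It also shows that the threshold $A/B\approx0.2$ reported for the nearly uniform family is a finite-size effect, since every member becomes unstable once the ring is long enough.

### *B. Type II with a weak sn component*

**Theorem 3.** *Let $0<k<1$ satisfy*
$$
\Theta(1)\notin2\pi\mathbb Z,\qquad \Theta\big(\tfrac{1+k^2}2\big)\notin\pi+2\pi\mathbb Z . \tag{14}
$$
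*For every $B>0$ outside a set with no finite accumulation point, the Type II solution is unstable on the line for all sufficiently small $A>0$.*

Both phases in (14) are analytic in $k$ and diverge as $k\to1$. Thus only isolated moduli in $(0,1)$ are excluded.

*Proof.* The analytic function $F(\delta)=\Theta(1-E_0(\delta))+\delta$ satisfies $F(\pi)-F(-\pi)=2\pi$. By (14), its values at $0$ and $\pm\pi$ are not multiples of $2\pi$. So for some integer $j$, the function $F-2\pi j$ changes sign at a point $\delta_*$ with $0<|\delta_*|<\pi$.

Near $\delta_*$, define $E_1(\delta)$ by $\Theta(E_1)=2\pi j-\delta$. Let $\phi_1\in X_\delta$ be the corresponding normalized eigenfunction, and put $\ell_i=E_i-\frac12$ for $i=0,1$. At $\delta_*$, we have $\ell_1=-\ell_0=:\omega\in(0,\frac12)$, and $\ell_1^2-\ell_0^2$ changes sign there.

At $(z,\delta)=(\omega^2,\delta_*)$, the operator $Q$ is invertible. To see this, note that the trial function $e^{i\delta x/2K}\operatorname{dn}x$ gives $E_0(\delta)\le\delta^2/(8K^2)$. Therefore
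$$
E_0(\delta_*)+E_0(\pi-|\delta_*|)\le\frac{\pi^2}{8K^2}<\frac12 ,
$$
so $\omega$ lies strictly between the first two eigenvalues of $H$ on $X_{\delta_*+\pi}$.

At this point, set $g_{il}=\langle\operatorname{sn}\phi_i,G\operatorname{sn}\phi_l\rangle$. These quantities are meromorphic in $B^2$, and $G=1$ at $B=0$. With $s=2E_0(\delta_*)$,
$$
w_0^2=s(k'^2-s)(1-s)<(2-s)(1+k^2-s)(1-s)=w_1^2 .
$$
Lemma 2, applied to multiples of $\bar\phi_0$ and $\phi_1$, shows that $g_{01}\ne0$ at $B=0$. We exclude the zeros of $g_{01}$ and the values of $B$ at which $Q+2B^2$ is singular. These have no finite accumulation point.

By the sign change, we can choose $\delta(A)\to\delta_*$ as $A\to0$ so that
$$
\ell_0^2+2A^2\ell_0g_{00}=\ell_1^2+2A^2\ell_1g_{11}=:z_A\in\mathbb R .
$$
Put $z=z_A+A^2\xi$ in (6), and eliminate all modes except $\phi_0$ and $\phi_1$. The elimination contributes $O(A^4)$. After division by $A^2$, the resulting matrix is analytic in $\xi$ and converges locally uniformly to
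$$
\begin{pmatrix}\xi/\omega&2g_{01}\\2\bar g_{01}&-\xi/\omega\end{pmatrix}.
$$
The determinant of the limit vanishes at $\xi=\pm2i\omega|g_{01}|$. By Hurwitz's theorem, $L_-L_+$ has nonreal eigenvalues for small $A$. Their growth rate is $\operatorname{Re}\lambda=|g_{01}|A^2+o(A^2)$. ∎

## VI. Nonlinear Stability on a Ring of Two Wells

Type I solutions can be nonlinearly stable when long waves are absent. The proof combines the compactness argument of Cazenave and Lions [14] with the principle, familiar for mixed states [15], that energy is minimized when lower levels carry larger populations.

**Theorem 4.** *Consider (1) on $\mathbb R/4K\mathbb Z$. Let $\Psi$ be of Type I, with $0\le k<1$ and $N_1<N_2$. Then*
$$
\sup_{t}\ \inf_{\alpha,\,t'}\big\|\psi(t)-e^{i\alpha}\Psi(t')\big\|_{H^1}\to0\qquad\text{as}\qquad\|\psi(0)-\Psi(0)\|_{H^1}\to0 .
$$

*Proof.* We may take $U=1$. In this proof, integrals, including those defining $N_j$, extend over the ring. The flow is global in $H^1$. It conserves the Gram matrix $\langle\psi_i,\psi_j\rangle$ and the energy, which up to a constant is
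$$
\mathcal E=\sum_j\langle\psi_j,H\psi_j\rangle+\tfrac12\int\big(|\psi|^2-|u|^2\big)^2dx .
$$

Suppose the Gram matrix is $\operatorname{diag}(N_1,N_2)$, and let $e_j=\langle\psi_j,H\psi_j\rangle/N_j$. The two lowest eigenvalues of $H$ on the ring are $0$ and $k'^2/2$. Thus $e_2\ge0$ and, by orthogonality, $e_1+e_2\ge k'^2/2$. Hence
$$
\mathcal E\ge N_1(e_1+e_2)+(N_2-N_1)e_2\ge\tfrac12N_1k'^2 .
$$
Equality requires $\psi_2\propto\operatorname{dn}$, $H\psi_1=\frac12k'^2\psi_1$ and $|\psi|=|u|$. These conditions force $\psi_j=e^{i\alpha_j}u_j$. For $k=0$, the last condition is what excludes an admixture of $\sin x$. Since $\mu_1\ne\mu_2$, the minimizers are exactly the functions $e^{i\alpha}\Psi(t')$.

If the theorem failed, there would be a sequence that stays away from the minimizers while its energies and Gram matrices converge to those of $u$. This sequence is bounded in $H^1$, so a subsequence converges weakly in $H^1$ and uniformly. By lower semicontinuity, the limit is a minimizer. Convergence of the energies then makes the convergence strong in $H^1$, a contradiction. ∎

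In the sinusoidal lattice, the hypothesis $N_1<N_2$ is simply $A<\sqrt2\,B$.

## VII. Summary

Stable exact nonstationary solutions exist on an infinite elliptic lattice. They are of Type II and fill open tongues issuing from the moduli (8). In contrast, all solutions of Types I and III are unstable on the line, so none of the nonstationary BDK solutions in a sinusoidal potential is stable there. Type II is also unstable when $A^2>k^2(1+B^2)$, and for generic $(k,B)$ when $A$ is small. On a ring of two wells, Type I is nonlinearly stable whenever the dn state is the more populated one.

The stability established on the line is spectral, and the constant $A_0$ is not explicit. We have not shown that the edges of the tongues are sharp, nor classified Type II at intermediate amplitudes with $A^2\le k^2(1+B^2)$.
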